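\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}
\setenumerate{label=(\roman*)}
\DeclareMathOperator{\Out}{Out}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\title{Hyperbolic-by-cyclic groups are equationally Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mapping torus of any automorphism of a hyperbolic group, with or without torsion, is equationally Noetherian, and hence Hopfian. More generally, if an automorphism of a finitely generated relatively hyperbolic group preserves the peripheral structure, then its mapping torus is equationally Noetherian exactly when the mapping tori of the peripheral subgroups are. In contrast, we construct a two-generator equationally Noetherian group with a mapping torus that is not equationally Noetherian.
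\end{abstract}
\maketitle

\section{Introduction}

Given an automorphism $\varphi$ of a group $H$, the semidirect product $G=H\rtimes_\varphi\ZZ$ is called the \emph{mapping torus} of $\varphi$. When $H$ is Gromov hyperbolic we say that $G$ is \emph{hyperbolic-by-cyclic}. This class contains the free-by-cyclic groups and the fundamental groups of hyperbolic surface bundles over the circle.

A group is \emph{equationally Noetherian} if each system of equations in finitely many variables has the same solutions in the group as one of its finite subsystems. Linear groups have this property by Hilbert's basis theorem. Sela \cite{Sela} and Reinfeldt--Weidmann \cite{RW} established it for hyperbolic groups, and Groves--Hull \cite{GH} for groups hyperbolic relative to equationally Noetherian subgroups. Kudlinska--Valiunas \cite{KV} proved it for mapping tori of automorphisms of finitely generated free groups. We extend their theorem to all hyperbolic fibres.

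\begin{thm}\label{thm:main}
Every hyperbolic-by-cyclic group is equationally Noetherian.
\end{thm}

Hyperbolic groups need not be linear \cite{CST}, and a recent preprint \cite{OAI} constructs one that is not residually finite. So Theorem~\ref{thm:main} cannot be obtained from a faithful representation, and we do not assume that $H$ is virtually torsion-free. The theorem is the case $\PP=\emptyset$ of the following criterion.

\begin{thm}\label{thm:relative}
Let $H$ be a finitely generated group, hyperbolic relative to a finite collection $\PP$ of infinite subgroups. Let $\varphi$ be an automorphism of $H$ permuting their conjugacy classes, and let $G=H\rtimes_\varphi\ZZ$. Then $G$ is equationally Noetherian if and only if the normaliser $N_G(P)\cong P\rtimes\ZZ$ is equationally Noetherian for every $P\in\PP$.
\end{thm}

We outline the proof. As in \cite{KV}, the main tool is a theorem of Groves--Hull which, given an acylindrical action, reduces the problem to non-divergent sequences of homomorphisms. We apply it to a variant of the aligned trees of \cite{KV}. The new step is to embed $G$ in a larger mapping torus whose monodromy is inner on every vertex group. For that group, the limit of a non-divergent sequence lies in an extension of a \emph{finitely generated} subgroup of the ultrapower of the fibre by a finitely generated abelian group. Equational Noetherianity then passes from the fibre to the mapping torus.

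To reach aligned trees we use the canonical JSJ decomposition of Guirardel--Levitt \cite{GL15} when $H$ is one-ended, and an induction based on work of Dahmani--Li \cite{DL} when $H$ is a free product. This division follows Dahmani--Krishna \cite{DK}, and the work of Bestvina--Fujiwara--Wigglesworth \cite{BFW} and Andrew--Guerch--Hughes \cite{AGH} on the Farrell--Jones conjecture. The main theorems of those papers assume that an infinitely-ended fibre is at least virtually torsion-free. We avoid this assumption by using trees of cylinders \cite{GL11} to reduce splittings over finite groups to free products.

\begin{cor}\label{cor:hopf}
Let $H$ be hyperbolic relative to finitely many virtually polycyclic subgroups. Then every mapping torus of an automorphism of $H$ is equationally Noetherian, and all of its finitely generated subgroups are Hopfian.
\end{cor}

It is natural to ask whether hyperbolicity is needed at all, that is, whether every mapping torus of a finitely generated equationally Noetherian group is equationally Noetherian. The answer is no.

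\begin{thm}\label{thm:counter}
There are a two-generator equationally Noetherian group $H$ and an automorphism $\varphi$ of $H$ such that $H\rtimes_\varphi\ZZ$ is not equationally Noetherian.
\end{thm}

We do not know whether $H$ can be taken finitely presented in Theorem~\ref{thm:counter}. We also do not treat non-surjective endomorphisms, or extensions of hyperbolic groups by $\ZZ^d$ with $d\geq2$.

\medskip

Section~\ref{s:background} collects the results that we quote. Aligned trees are studied in Section~\ref{s:acyl}, and fibres which split over finite groups in Section~\ref{s:finite}. Section~\ref{s:general} contains the proofs of Theorem~\ref{thm:relative} and Corollary~\ref{cor:hopf}, and Section~\ref{s:counter} that of Theorem~\ref{thm:counter}.

\section{Background}\label{s:background}

\subsection{Trees and mapping tori}

Throughout, $G$ comes with a non-zero homomorphism $\chi\colon G\to\ZZ$, and $H=\ker\chi$. To \emph{pass to a power} means to replace $G$ by a finite-index subgroup containing $H$ and to rescale $\chi$ so that it is surjective.

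Trees are simplicial and actions are without inversions. We write $G_x$ for the stabiliser of a vertex or edge $x$, and $H_x=G_x\cap H$. A bipartite tree has invariant vertex classes $V_0$ and $V_1$. We use two standard facts. First, an action on a tree is acylindrical if, for some $\ell$, the pointwise stabilisers of segments of length $\ell$ have bounded order \cite[Lemma~4.2]{MO}. Second, suppose that a tree is covered by subtrees, any two of which share at most one vertex, and that $V_0$ is a set of vertices containing all the shared ones. Then the incidence graph between $V_0$ and these subtrees is a tree \cite[\S4]{GL11}.

\begin{lem}\label{lem:enlarge}
Let $M_1,\dots,M_r\leq G$ satisfy $\chi(M_i)=\ZZ$. Embed $M_i$ in $M_i^+=M_i\times\ZZ\times\ZZ$ by $g\mapsto(g,0,\chi(g))$, and form $G^+$ by amalgamating each $M_i^+$ to $G$ along $M_i$. Extend $\chi$ to $G^+$ by the last coordinate on $M_i^+$. Then its kernel $H^+$ is obtained by amalgamating each $M_i\times\ZZ$ to $H$ along $M_i\cap H$.
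\end{lem}

\begin{proof}
The map $\chi$ is surjective on every edge group, so $H^+$ and $G^+$ have the same fundamental domain in the Bass--Serre tree.
\end{proof}

We call this \emph{enlarging along the $M_i$}. Note that $G\leq G^+$, that $M_i^+\cap H^+=M_i\times\ZZ$ has infinite centre, and that $t_i=(1,0,1)$ is central in $M_i^+$ with $\chi(t_i)=1$.

\subsection{Equationally Noetherian groups}

Our equations have no coefficients; for finitely generated groups, allowing coefficients gives the same notion. The class of equationally Noetherian groups is closed under subgroups, finite direct products and finite-index overgroups \cite{BMR}. In particular, we are always free to pass to a power. A finitely generated equationally Noetherian group satisfies the descending chain condition on centralisers, and so do its subgroups. Taking centralisers of centralisers gives the ascending chain condition as well.

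Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. We write $X^*$ for the ultrapower of a set, group or graph $X$, and regard $X$ as a subset of $X^*$. A subgroup $L\leq G^*$ \emph{lifts} if there are homomorphisms $\rho_j\colon L\to G$ such that each $g\in L$ is represented by the sequence $(\rho_j(g))$. It is enough to define $\rho_j$ $\omega$-almost surely. Lifting passes to subgroups and conjugates.

A sequence of homomorphisms from a finitely generated free group to $G$ induces a homomorphism to $G^*$. The sequence $\omega$-almost surely factors through this homomorphism exactly when its image lifts. Hence $G$ is equationally Noetherian if and only if all finitely generated subgroups of $G^*$ lift \cite[Theorem~3.5]{GH}.

If $G$ acts on a graph $X$, call $L\leq G^*$ \emph{bounded} if some vertex of $X^*$ is moved a finite distance by each element of $L$. The finitely generated bounded subgroups are the limits of the non-divergent sequences of \cite{GH}.

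\begin{thm}[{Groves--Hull \cite[Theorems~B and~D]{GH}}]\label{thm:GH}
\leavevmode
\begin{enumerate}
\item If $G$ acts acylindrically on a hyperbolic graph and every finitely generated bounded subgroup of $G^*$ lifts, then $G$ is equationally Noetherian.
\item A finitely generated group which is hyperbolic relative to equationally Noetherian subgroups is equationally Noetherian.
\end{enumerate}
\end{thm}

If the action in (i) has bounded orbits, then every subgroup is bounded and the statement is immediate.

\begin{lem}\label{lem:bounded}
Let $G$ act cocompactly on a tree $S$. Every bounded subgroup of $G^*$ is conjugate into the subgroup $B$ generated by $G$ and the groups $G_x^*$, where $x$ ranges over the vertices of $S$.
\end{lem}

\begin{proof}
By cocompactness we may conjugate so that the subgroup moves a vertex $x\in S$ by finite distances. For a vertex $y\in S$, the group $G_y$ has finitely many orbits of neighbours of $y$. So each neighbour of $y$ in $S^*$ lies in $G_y^*\cdot S$. Therefore $B\cdot S$ contains all vertices at finite distance from $x$. If $gx$ is such a vertex, write $gx=by$ with $b\in B$ and $y\in S$. Then $y\in G^*x\cap S=Gx$, and so $g\in BG_x^*=B$.
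\end{proof}

\begin{lem}\label{lem:fg}
Suppose that $H$ is equationally Noetherian and $\chi(t)=1$. Let $\Lambda\leq\ZZ^*$ and $N\leq H^*$ be finitely generated, with $N$ normalised by $t^\Lambda=\{t^\lambda\mid\lambda\in\Lambda\}$. Then $Nt^\Lambda$ lifts.
\end{lem}

\begin{proof}
Applying $\chi$ shows that $Nt^\Lambda=N\rtimes t^\Lambda$. Both factors lift, the second because $\Lambda$ is free abelian. The semidirect product is the quotient of $N*t^\Lambda$ by finitely many relations, and each of them is $\omega$-almost surely respected by the lifts.
\end{proof}

\subsection{Relative hyperbolicity and automorphisms}

We use the following case of a combination theorem of Bigdely--Wise. Note that any group is hyperbolic relative to itself.

\begin{thm}[{\cite[Theorem~1.4]{BW}}]\label{thm:BW}
Let a group act cocompactly on a tree, with relatively hyperbolic vertex stabilisers, and with infinite edge stabilisers that are parabolic at both ends. Form a forest by replacing each vertex with one vertex for each maximal parabolic subgroup of its stabiliser, and attaching each end of an edge to the subgroup containing the edge stabiliser. Then the group is hyperbolic relative to the stabilisers of the components of this forest.
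\end{thm}

\begin{thm}\label{thm:DL}
Let $W=A_1*\dots*A_n*F_r$, where the $A_i$ are infinite and finitely generated, $F_r$ is free of rank $r$, and $n+r\geq2$. Let $\varphi$ be an automorphism permuting the conjugacy classes of the $A_i$. After replacing $\varphi$ by a power, there is a decomposition $W=B_1*\dots*B_p*F_s$, with $p\geq0$ and $1\neq B_l\neq W$, such that each $A_i$ is conjugate into some $B_l$, the class of each $B_l$ is $\varphi$-invariant, and $\Gamma=W\rtimes_\varphi\ZZ$ satisfies one of the following.
\begin{enumerate}
\item $\Gamma$ acts on a tree on which $W$ has one orbit of edges, trivial edge stabilisers, and the conjugates of the $B_l$ as vertex stabilisers.
\item $\Gamma$ is hyperbolic relative to the groups $N_\Gamma(B_l)$ together with finitely many virtually abelian subgroups.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a maximal $\varphi$-periodic proper free factor system $\{B_l\}$ containing the $A_i$ up to conjugacy. If $W=B_1*B_2$ or $W=B_1*\ZZ$, then the Bass--Serre tree is invariant under a power of $\varphi$ \cite[\S3.1]{AGH}, which gives (i). Otherwise a power of $\varphi$ is fully irreducible relative to this system. By Dahmani--Li \cite[Corollary~2.3]{DL}, the mapping torus of a further power is hyperbolic relative to the mapping tori of the maximal polynomially growing subgroups. By \cite[Proposition~3.4]{AGH}, each of these subgroups is conjugate to some $B_l$ or is infinite cyclic. This gives (ii).
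\end{proof}

Suppose that $H$ is hyperbolic relative to $\PP$. A subgroup is \emph{elementary} if it is virtually cyclic or parabolic. We say that $H$ is \emph{one-ended relative to $\PP$} if it has no non-trivial splitting over a finite subgroup in which the members of $\PP$ are elliptic. We say that $G$ \emph{preserves} $\PP$ if it permutes the $H$-conjugates of the members of $\PP$.

\begin{thm}[{Guirardel--Levitt \cite[Sections~3 and~4]{GL15}}]\label{thm:JSJ}
Let $H$ be finitely generated, non-elementary, and hyperbolic and one-ended relative to $\PP$, where no member of $\PP$ is virtually cyclic. Suppose that $G$ preserves $\PP$. Then $G$ acts on a bipartite tree, on which $H$ acts cocompactly with infinite edge stabilisers, such that the following hold.
\begin{enumerate}
\item The groups $H_v$, $v\in V_0$, are pairwise distinct maximal elementary subgroups, and their pairwise intersections are finite of bounded order.
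\item For $w\in V_1$ the group $H_w$ is non-elementary, and $w$ is \emph{rigid} or \emph{quadratically hanging}. If $w$ is rigid, then $G_w$ has finite image in $\Out(H_w)$. If $w$ is quadratically hanging, then $H_w$ acts properly and cocompactly on a convex subset of $\mathbb H^2$ with geodesic, possibly empty, boundary. In this case $G_w$ permutes the stabilisers of the boundary lines, and the groups $H_e$ of distinct edges at $w$ preserve distinct boundary lines.
\end{enumerate}
\end{thm}

\section{Acylindrical actions}\label{s:acyl}

The following notion is modelled on the aligned splittings of \cite[\S3]{KV}.

\begin{defn}\label{def:aligned}
A cocompact bipartite $G$-tree is \emph{aligned} if:
\begin{enumerate}[label=(\alph*)]
\item for each vertex $x$, some $t_x\in G_x\setminus H$ centralises $H_x$, and if $x\in V_1$ then $t_x$ also fixes every neighbour of $x$;
\item the groups $H_v\cap H_{v'}$, for distinct $v,v'\in V_0$, are finite of bounded order.
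\end{enumerate}
\end{defn}

\begin{prop}\label{prop:aligned}
Suppose that $G$ admits an aligned tree $T$, and that $H$ embeds in a finitely generated equationally Noetherian group. Then $G$ is equationally Noetherian.
\end{prop}

\begin{proof}
If $T$ is a point then $G$ is virtually $H\times\ZZ$, so assume that it is not. After passing to a power and replacing the $t_x$ by powers, we have $\chi(t_x)=1$, and so $G_x=H_x\times\langle t_x\rangle$. We may then choose the $t_x$ so that $t_{gx}=gt_xg^{-1}$ for all $g\in G$. By (b), for distinct $v,v'\in V_0$ the group $G_v\cap G_{v'}$ is finite-by-cyclic. Hence
\begin{equation}\tag{$*$}\label{eq:power}
\text{any two elements of $(G_v\cap G_{v'})\setminus H$ have a common non-trivial power.}
\end{equation}

We first construct an acylindrical action. Call $w,w'\in V_1$ equivalent if $t_w^n=t_{w'}^n$ for some $n\geq1$. In that case $t_w^n$ fixes the segment $[w,w']$, so by \eqref{eq:power} every $V_1$-vertex of this segment is equivalent to $w$. The union of the closed stars of the vertices in an equivalence class is therefore a subtree, which we call a \emph{cylinder}. Distinct cylinders share at most one vertex, and it lies in $V_0$. Let $S$ be the incidence tree between $V_0$ and the cylinders. The group $G$ acts on it cocompactly.

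Let $Y$ be the cylinder of $w\in V_1$. Its stabiliser is $G_Y=\bigcup_n C_G(t_w^{n!})$, and we claim that this union stabilises. Since $G_Y$ acts cocompactly on $Y$, it is generated by finitely many elements together with finitely many groups $G_Y\cap G_x$, $x\in Y$. It suffices to show that each of these groups centralises a power of $t_w$. For $x\in V_1$ this holds because $t_x$ is central in $G_x$. For $x\in V_0$, some power of $t_w$ lies in $G_x$; write it as $zt_x^k$ with $z\in H_x$. Then
\[
G_Y\cap G_x=\bigcup_n C_{H_x}(z^{n!})\times\langle t_x\rangle,
\]
and the ascending chain condition on centralisers proves the claim.

There are finitely many orbits of cylinders, and each $G_Y$ has finitely many orbits of vertices in $Y$. So there is $n\geq1$ such that, for every cylinder $Y$, the element $t_Y=t_w^n$ is central in $G_Y$ and independent of $w\in V_1\cap Y$. We pass to the $n$-th power and replace $t_v$ by $t_v^n$ for $v\in V_0$. Now every vertex $x$ of $S$ satisfies $G_x=H_x\times\langle t_x\rangle$ with $\chi(t_x)=1$. The choice of $t_x$ is equivariant, and $t_Y$ fixes the neighbours of $Y$ in $S$.

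Any segment of length $5$ in $S$ contains a segment $v,Y,v',Y',v''$. If $g\notin H$ fixed the latter, then by \eqref{eq:power} it would have a common non-trivial power with both $t_Y$ and $t_{Y'}$, contradicting $Y\neq Y'$. So the stabiliser of the segment lies in $H_v\cap H_{v'}$, and the action on $S$ is acylindrical.

By Theorem~\ref{thm:GH}(i), it remains to lift a finitely generated bounded subgroup $L\leq G^*$. Fix a cylinder $Y_0$ and put $t=t_{Y_0}$, so that $G=H\langle t\rangle$. By Lemma~\ref{lem:bounded} we may assume that
\[
L\leq\langle\,\Sigma,\ X_x,\ t_x^\Lambda\mid x\in D\,\rangle .
\]
Here $\Sigma\subseteq H$ is finite, $D$ is a finite subtree of $S$ containing $Y_0$ and $\Sigma Y_0$, each $X_x\subseteq H_x^*$ is finite, and $\Lambda\leq\ZZ^*$ is finitely generated. For an edge $e=(v,Y)$ of $D$, put $z_e=t_Yt_v^{-1}\in H_v$. As $t_v$ is central in $G_v$, we have $t_Y^\lambda=z_e^\lambda t_v^\lambda$ for all $\lambda\in\Lambda$. Let
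\[
N=\langle\,\Sigma,\ X_x,\ z_e^\Lambda\mid x\text{ a vertex and }e\text{ an edge of }D\,\rangle\leq H^*.
\]
This group is finitely generated. Since $D$ is connected, $t_x^\lambda\in Nt^\lambda$ for all $x\in D$ and $\lambda\in\Lambda$.

Each of the displayed generators $g$ of $N$ satisfies $t_x^\lambda g\,t_y^{-\lambda}=g$ for some $x,y\in D$ and all $\lambda\in\Lambda$. Indeed, take $x=y$ if $g\in X_x$, take $x=y=v$ if $g\in z_e^\Lambda$ with $e=(v,Y)$, and take $(x,y)=(gY_0,Y_0)$ if $g\in\Sigma$. It follows that $t^\lambda gt^{-\lambda}\in N$. Thus $t^\Lambda$ normalises $N$ and $L\leq Nt^\Lambda$, so $L$ lifts by Lemma~\ref{lem:fg}.
\end{proof}

The next statement makes no acylindricity assumption on the given tree.

\begin{cor}\label{cor:cyclic}
Let $G$ be finitely generated and act cocompactly on a tree. Suppose that the edge stabilisers are virtually cyclic and not contained in $H$, and that the vertex stabilisers are equationally Noetherian. Then $G$ is equationally Noetherian.
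\end{cor}

\begin{proof}
Pass to a power so that $\chi$ is surjective on every edge stabiliser. The vertex groups are finitely generated, because $G$ and the edge groups are. Enlarge along them. Then $G^+$ splits with the same graph and edge groups, and with vertex groups $G_v^+$.

The kernel $H^+$ splits over the same graph, with finite edge groups $H_e$ and vertex groups $G_v\times\ZZ$. So it is finitely generated and hyperbolic relative to these vertex groups, and hence equationally Noetherian by Theorem~\ref{thm:GH}(ii). The barycentric subdivision of the Bass--Serre tree of $G^+$ is aligned, with $V_1$ the set of midpoints of edges. Proposition~\ref{prop:aligned} applies to $G^+$, which contains $G$.
\end{proof}

\section{Splittings over finite groups}\label{s:finite}

This section is devoted to the following combination theorem.

\begin{thm}\label{thm:finite}
Let $H$ be finitely generated and act cocompactly on a tree $T$ with finite edge stabilisers. Suppose that the family of elliptic subgroups of $H$ is invariant under conjugation by $G$. If $N_G(H_v)$ is equationally Noetherian for every vertex $v$ with $H_v$ infinite, then $G$ is equationally Noetherian.
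\end{thm}

We will reduce it to a statement about trees whose $V_1$-vertex groups are, up to a finite kernel, mapping tori of free products.

\begin{defn}
A cocompact bipartite $G$-tree is \emph{of free type} if no vertex stabiliser lies in $H$ and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $v\in V_0$, the group $G_v$ is finitely generated and equationally Noetherian.
\item For $w\in V_1$, there are a finite normal subgroup $C_w$ of $G_w$ fixing all edges at $w$, and a decomposition $H_w/C_w=A_1*\dots*A_n*F_r$ with the $A_i$ infinite and finitely generated, such that $e\mapsto H_e/C_w$ is a bijection from the edges at $w$ to the conjugates of the $A_i$.
\end{enumerate}
We call $n+r$ the \emph{rank} of $w$.
\end{defn}

\begin{prop}\label{prop:free}
If $G$ admits a tree of free type, then $G$ is equationally Noetherian.
\end{prop}

\begin{proof}
All vertex stabilisers are finitely generated, so $G$ is too. Since no vertex stabiliser lies in $H$, there are finitely many $H$-orbits of vertices. We induct on the multiset of ranks of the $H$-orbits in $V_1$. Finite multisets of non-negative integers admit a well-order in which deleting an entry, or replacing it by finitely many smaller entries, is a decrease.

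If all ranks are at most $1$, then each vertex in $V_1$ has valence at most $1$. So either $G$ fixes a vertex of $V_0$, or the tree is a single vertex of $V_1$ and $G$ is virtually abelian. In both cases we are done.

Now let $w\in V_1$ have rank at least $2$, and put $W=H_w/C_w$ and $\Gamma=G_w/C_w$. After passing to a power, we may assume that $\chi(G_w)=\ZZ$ and that $\Gamma$ satisfies the conclusion of Theorem~\ref{thm:DL}. Replace $w$ by one vertex for each conjugate $B$ of a factor $B_l$, and attach each edge $e$ at $w$ to the unique $B$ containing $H_e/C_w$. Doing this equivariantly over the orbit of $w$ gives a cocompact $G$-forest $\mathcal F$.

The stabiliser of the new vertex $B$ is the preimage of $N_\Gamma(B)$, which is not contained in $H$. By the Kurosh subgroup theorem, $B$ is a free product of a free group and of representatives for the $B$-conjugacy classes of those conjugates of the $A_i$ that it contains. Its rank is less than that of $w$, because $B$ is a proper free factor.

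Let $T'$ be a component of $\mathcal F$, with stabiliser $G'$. Two cells of $T'$ in the same $G$-orbit lie in the same $G'$-orbit, and likewise for $H$ and $H\cap G'$. Hence $T'$ is a $G'$-tree of free type with a smaller multiset of ranks. By induction, $G'$ is equationally Noetherian.

In case (i) of Theorem~\ref{thm:DL}, refine the original tree at the orbit of $w$ using the given $\Gamma$-tree. The new edges have virtually cyclic stabilisers not contained in $H$, and their complement is $\mathcal F$. Collapsing the components of $\mathcal F$ gives a tree to which Corollary~\ref{cor:cyclic} applies.

In case (ii), the group $G_w$ is hyperbolic relative to the preimages of the peripheral subgroups of $\Gamma$. Regard the stabilisers of vertices outside the orbit of $w$ as hyperbolic relative to themselves. By Theorem~\ref{thm:BW}, $G$ is hyperbolic relative to the groups $G'$ and some virtually abelian groups. We conclude by Theorem~\ref{thm:GH}(ii).
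\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We induct on the number of orbits of edges, and may assume that $T$ is minimal. If $T$ is a point there is nothing to prove. For $g\in G$ and an $H$-tree $U$, write $U^g$ for $U$ with the action twisted by conjugation by $g$.

\smallskip
\emph{Step 1: we may assume that all edge stabilisers have the same order.}
Let $k$ be the least order of an edge stabiliser. Collapse all edges with larger stabiliser to obtain a tree $U$, and let $T_u\subseteq T$ be the preimage of a vertex $u\in U$. We claim that $H_u$ is elliptic in $U^g$ for every $g\in G$. Every vertex stabiliser of $T$ is elliptic in $U^g$, which settles the case where $T_u$ is a point. Otherwise, each vertex or edge stabiliser of $T_u$ has order greater than $k$, and so fixes exactly one vertex of $U^g$. By connectedness of $T_u$ this vertex is always the same, and $H_u$ fixes it.

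Thus the family of elliptic subgroups of $U$ is $G$-invariant, and $G$ permutes the finitely many conjugacy classes of infinite vertex stabilisers. Let $H_u$ be infinite. It is finitely generated, and it is the kernel of the non-zero restriction of $\chi$ to $N_G(H_u)$. The induction hypothesis, applied to $T_u$, shows that $N_G(H_u)$ is equationally Noetherian. So we may replace $T$ by $U$.

\smallskip
\emph{Step 2: enlarging.}
Call a vertex $v$ \emph{large} if $|H_v|>k$. The stabilisers of large vertices are the maximal elliptic subgroups of order greater than $k$, and each fixes only one vertex. So $G$ acts on the set of large vertices, with stabilisers $G_v=N_G(H_v)$. These are finitely generated and equationally Noetherian; if $H_v$ is finite, then $G_v$ is virtually cyclic.

Pass to a power so that $\chi(G_v)=\ZZ$ for all large $v$, and enlarge along orbit representatives of the $G_v$. By Lemma~\ref{lem:enlarge}, the new kernel splits with the same graph and edge groups, with $H_v$ replaced by $G_v\times\ZZ$. The hypotheses of the theorem persist. We may therefore assume that, for every large $v$, the group $H_v$ has infinite centre and $G_v=H_v\times\langle t_v\rangle$ with $\chi(t_v)=1$.

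\smallskip
\emph{Step 3: the tree of cylinders.}
The set of edge stabilisers of $T$ is also $G$-invariant. Indeed, for $g\in G$ there is an $H$-equivariant map $T^g\to T$ sending edges to edge paths, and it is onto by minimality. So every edge stabiliser of $T$ contains one of $T^g$, and both have order $k$.

For an edge stabiliser $C$, let $Y_C$ be its fixed subtree. These subtrees cover $T$. Two of them share at most one vertex, and that vertex is large. Let $S$ be the incidence tree, with $V_0$ the set of large vertices and $V_1$ the set of edge stabilisers. A vertex $v$ is adjacent to $C$ exactly when $C\leq H_v$, so $G$ acts on $S$. The action of $H$ on $S$ is cocompact, so no vertex stabiliser lies in $H$.

The stabiliser of $C$ is $G_C=N_G(C)$. The group $W=N_H(C)/C$ acts cocompactly on $Y_C$ with trivial edge stabilisers. The $W$-stabiliser of a vertex $v\in Y_C$ is $N_{H_v}(C)/C$. This is trivial if $v$ is not large, and infinite if $v$ is large, since then $H_v$ has infinite centre. So
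\[
W=A_1*\dots*A_n*F_r,\qquad A_i=N_{H_{v_i}}(C)/C,
\]
and the edges of $S$ at $C$ correspond bijectively to the conjugates of the $A_i$. Hence $S$ is of free type, except that the $A_i$ might not be finitely generated.

\smallskip
\emph{Step 4: finite generation.}
Suppose that $n\geq1$, and write $t_i$ for the image of $t_{v_i}$ in $\Gamma=G_C/C$. Then $\Gamma=W\rtimes\langle t_1\rangle$. In the graph of groups $G\backslash S$, the edge groups at $C$ are the preimages of the groups $A_i\times\langle t_i\rangle$.

Choose infinite finitely generated subgroups $A_i'\leq A_i$ so large that $W'=A_1'*\dots*A_n'*F_r$ contains the elements $t_it_1^{-1}$ and $t_1^{-1}t_i$ and the subgroups $t_1^{\pm1}F_rt_1^{\mp1}$. As $t_i$ centralises $A_i'$, the element $t_1$ normalises $W'$. Moreover, $\Gamma'=W'\rtimes\langle t_1\rangle$ contains every $t_i$.

The group $W$ is obtained by amalgamating each $A_i$ to $W'$ along $A_i'$. Comparing kernels of $\chi$, we see that $\Gamma$ is obtained by amalgamating each $A_i\times\langle t_i\rangle$ to $\Gamma'$ along $A_i'\times\langle t_i\rangle$. So we may replace the vertex group $G_C$ by the preimage of $\Gamma'$, and its edge groups by the preimages of the $A_i'\times\langle t_i\rangle$, without changing the fundamental group. Doing this for each orbit in $V_1$ produces a $G$-tree of free type, and Proposition~\ref{prop:free} completes the proof.
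\end{proof}

\section{The general case}\label{s:general}

We now treat one-ended fibres, and then deduce Theorem~\ref{thm:relative}.

\begin{prop}\label{prop:oneended}
Let $H$ be finitely generated and equationally Noetherian, and hyperbolic and one-ended relative to $\PP$. Suppose that $G$ preserves $\PP$, and that each $P\in\PP$ is not virtually cyclic and is centralised by an element of $G\setminus H$. Then $G$ is equationally Noetherian.
\end{prop}

\begin{proof}
Virtually cyclic groups have finite outer automorphism group. So if $H$ is elementary, then $G$ is virtually $H\times\ZZ$. Otherwise, we start with the tree of Theorem~\ref{thm:JSJ} and refine it at the quadratically hanging vertices, as is done for torsion-free hyperbolic groups in \cite{DK}.

Let $w$ be such a vertex. The group $H_w$ has a finite-index subgroup $\pi_1(\Sigma)$ which is normal in $G_w$, where $\Sigma$ is a compact orientable hyperbolic surface. By the Dehn--Nielsen--Baer theorem, $G_w$ maps to the extended mapping class group of $\Sigma$. The image is finite-by-cyclic, so some element of $G_w\setminus H$ has central image $f$. The canonical reduction system of $f$ is then $G_w$-invariant; see \cite[Chapters~8 and~13]{FM} for these notions.

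Consequently $G_w$ acts on the dual bipartite tree, whose $V_0$-vertices are the lifts of the reduction curves to the universal cover and whose $V_1$-vertices are the complementary regions. Replace $w$ by this tree, attaching each edge at $w$ to the region containing its boundary line. Doing so equivariantly gives a bipartite $G$-tree $T$ on which $H$ acts cocompactly with infinite edge stabilisers.

For distinct edges $e,e'$ at a vertex of $V_1$, the group $H_e\cap H_{e'}$ is finite of bounded order. At a rigid vertex this is Theorem~\ref{thm:JSJ}(i). At a region it holds because $H_e$ and $H_{e'}$ preserve disjoint lines, and finite subgroups of $H_w$ have bounded order. Therefore $T$ satisfies Definition~\ref{def:aligned}(b).

Let $u$ be a region, covering a subsurface $\Sigma_u$. A power of $f$ restricts on $\Sigma_u$ to the identity or to a pseudo-Anosov map. In the second case we call $u$ \emph{pseudo-Anosov}.

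We check Definition~\ref{def:aligned}(a) at every vertex $x$ which is not pseudo-Anosov.
\begin{itemize}
\item If $x\in V_0$, then $H_x$ is virtually cyclic or maximal parabolic. An element $t_x$ exists by finiteness of $\Out(H_x)$ in the first case. In the second it exists by hypothesis, and it fixes $x$ by Theorem~\ref{thm:JSJ}(i).
\item If $x$ is rigid, then $t_x$ exists by Theorem~\ref{thm:JSJ}(ii).
\item If $x$ is a region, then some $g\in G_x\setminus H$ centralises the finite-index normal subgroup $\pi_1(\Sigma_x)$ of $H_x$. For $h\in H_x$ and $n\in\ZZ$, the element $h^{-1}g^nhg^{-n}$ lies in the centraliser of $\pi_1(\Sigma_x)$ in $H_x$, which is finite. As $H_x$ is finitely generated, a power of $g$ centralises $H_x$.
\end{itemize}
In the last two cases $t_x$ fixes each edge $e$ at $x$, because it centralises the infinite group $H_e$, which fixes no other edge at $x$.

Delete from $T$ the pseudo-Anosov vertices and their incident open edges. Each remaining component is an aligned tree for its stabiliser $G'$, and $G'\cap H\leq H$. By Proposition~\ref{prop:aligned}, each such $G'$ is equationally Noetherian.

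If $u$ is pseudo-Anosov, then $G_u$ is virtually the fundamental group of a finite-volume hyperbolic $3$-manifold, by Thurston's theorem \cite[Theorem~13.4]{FM}. By Mostow--Prasad rigidity, $G_u$ is a lattice in $\mathrm{Isom}(\mathbb H^3)$ modulo a finite normal subgroup. So it is hyperbolic relative to its cusp subgroups. These are virtually $\ZZ^2$, and they are the stabilisers of the boundary lines of the region. The stabilisers of distinct edges at $u$ lie in distinct cusp subgroups.

Regard all other vertex stabilisers as hyperbolic relative to themselves. Then Theorem~\ref{thm:BW} shows that $G$ is hyperbolic relative to the groups $G'$ and, possibly, some cusp subgroups. Theorem~\ref{thm:GH}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
The condition is necessary, since the property passes to subgroups. Conversely, suppose that it holds. Each $P\in\PP$ is finitely generated and is its own normaliser in $H$ \cite{Osin06}. Pass to a power so that $\chi(N_G(P))=\ZZ$ for all $P\in\PP$, and enlarge along these normalisers.

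By Lemma~\ref{lem:enlarge} and Theorem~\ref{thm:BW}, the group $H^+$ is finitely generated and hyperbolic relative to the groups $P^+=N_G(P)\times\ZZ$. It is equationally Noetherian by Theorem~\ref{thm:GH}(ii). Each $P^+$ is not virtually cyclic and is centralised by an element $t_P$ with $\chi(t_P)=1$; in particular, $G^+$ preserves the peripheral structure. Since $G\leq G^+$, we may replace $(G,H,\PP)$ by the enlarged data.

As $H$ is finitely presented relative to $\PP$, it has a Stallings--Dunwoody tree $T$ relative to $\PP$ \cite[\S3.3]{GL17}. This is a cocompact $H$-tree with finite edge stabilisers in which the members of $\PP$ are elliptic. Each infinite vertex stabiliser $H_v$ is one-ended relative to the conjugates of members of $\PP$ that it contains. The family of elliptic subgroups is canonical, and therefore $G$-invariant.

An infinite $H_v$ is finitely generated and hyperbolic relative to these same conjugates, by \cite[Proposition~3.4]{GL15} and \cite[Theorem~9.1]{Hruska}. If $P\leq H_v$ is one of them, then $v$ is the only vertex fixed by $P$, so any element centralising $P$ normalises $H_v$. Proposition~\ref{prop:oneended} thus applies to $N_G(H_v)$, whose intersection with $H$ is $H_v$. By Theorem~\ref{thm:finite}, $G$ is equationally Noetherian.
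\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hopf}]
We may discard the virtually cyclic peripheral subgroups \cite[Theorem~2.40]{Osin06}. The conjugates of the remaining ones are precisely the maximal virtually polycyclic subgroups that are not virtually cyclic, so every automorphism permutes them. Their normalisers in the mapping torus are virtually polycyclic, and hence linear. Theorem~\ref{thm:relative} therefore applies. Finally, finitely generated equationally Noetherian groups are Hopfian \cite[Corollary~3.13]{GH}.
\end{proof}

\section{A mapping torus which is not equationally Noetherian}\label{s:counter}

To prove Theorem~\ref{thm:counter}, we first build an example whose fibre is nilpotent but not finitely generated. We then make the fibre finitely generated by a construction in the style of Rips \cite{Rips}. The infinite system that we use comes from the wreath product examples of \cite{BMR}; see also \cite{Val}.

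Let $\Delta=\{0\}\cup\{\pm i\,(n+1)!\mid 1\leq i\leq n\}\subseteq\ZZ$. The gaps between consecutive elements of $\Delta$ tend to infinity, so
\begin{equation}\tag{$\dagger$}\label{eq:gaps}
\Delta\cap(\Delta+d)\text{ is finite for every integer }d\neq0 .
\end{equation}
Let $E$ be the $\mathbb F_3$-vector space with basis $\{e_u\mid u\in\ZZ\}$. Let $E'$ be the quotient of $\bigwedge^2E$ by the span of the $e_u\wedge e_v$ with $u-v\in\Delta$. Define a group $K=E\times E'$ by
\[
(c,z)(c',z')=(c+c',\,z+z'+c\wedge c').
\]
It is generated by the elements $x_u=(e_u,0)$, and $x_u$ commutes with $x_v$ if and only if $u-v\in\Delta$. Let $P=K\rtimes\langle t\rangle$, where $tx_ut^{-1}=x_{u+1}$.

The group $P$ is not equationally Noetherian. Indeed, consider the equations $[x,y^ixy^{-i}]=1$ for $i\geq1$. The pair $(x_0,t^{(n+1)!})$ satisfies the first $n$ of them, but not the next one.

\begin{lem}\label{lem:K}
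Let $m_1,\dots,m_r\in\ZZ^*$ lie in distinct cosets of $\ZZ$, and let $m_i$ be represented by $(m_{i,j})_j$. Put $D=\bigcup_i(m_i+\ZZ)$. Let $J\leq K^*$ be generated by $\{x_v\mid v\in D\}$ and finitely many further elements. Then $J$ has a lift $(\rho_j)$ which $\omega$-almost surely satisfies $\rho_j(x_{m_i+n})=x_{m_{i,j}+n}$ for all $i$ and all $n\in\ZZ$.
\end{lem}

\begin{proof}
Let $U_0\leq E^*$ be the span of $\{e_v\mid v\in D\}$. Choose finite-dimensional subspaces $A\leq E^*$ and $A'\leq(E')^*$, with $A\cap U_0=0$, such that the further generators lie in $U\times A'$, where $U=U_0\oplus A$. Let $\Omega=\bigwedge^2U\oplus A'$, and let $\varepsilon\colon\Omega\to(E')^*$ be the natural map. Then $J$ lies in the subgroup $U\times\varepsilon(\Omega)$.

Define linear maps $U\to E$ and $A'\to E'$, depending on $j$, by sending $e_{m_i+n}$ to $e_{m_{i,j}+n}$ and choosing representing sequences for bases of $A$ and $A'$. They induce maps $\varepsilon_j\colon\Omega\to E'$. If $\varepsilon_j$ vanishes on $\ker\varepsilon$, then we obtain a homomorphism $U\times\varepsilon(\Omega)\to K$. So it suffices to prove that this happens $\omega$-almost surely. Any single vector of $\ker\varepsilon$ is $\omega$-almost surely killed by $\varepsilon_j$, so we need only treat a subspace of finite codimension in $\ker\varepsilon$.

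Consider $R=\ker\varepsilon\cap\bigwedge^2U_0$. It is spanned by the $e_u\wedge e_v$ with $u,v\in D$ and $u-v\in\Delta^*$. Those with $u$ and $v$ in the same coset are killed by every $\varepsilon_j$. For $i\neq i'$, by \eqref{eq:gaps} there is at most one integer $n$ with $m_i-m_{i'}+n\in\Delta^*$. For this $n$ we have $m_{i,j}-m_{i',j}+n\in\Delta$ $\omega$-almost surely. Hence $\varepsilon_j$ $\omega$-almost surely vanishes on all of $R$.

It remains to show that $R$ has finite codimension in $\ker\varepsilon$. The subspace $\bigwedge^2U_0\oplus(A\wedge U_0)$ has finite codimension in $\Omega$. Take an element of it lying in $\ker\varepsilon$, say
\[
o=d+\sum_{v\in D}c_v\wedge e_v,\qquad d\in\textstyle\bigwedge^2U_0,\quad c_v\in A .
\]
Vectors of $E^*$ have coordinates indexed by $\ZZ^*$. For $v\in D$, let $A_v\leq A$ consist of the vectors supported in the union of $v+\Delta^*$ and a finite subset of $D$. Suppose that $u\in\ZZ^*$ is not among the finitely many indices occurring in $o$, and that $u\notin v+\Delta^*$. Then the coefficient of $e_u\wedge e_v$ in $\varepsilon(o)=0$ is the $u$-coordinate of $c_v$. Therefore $c_v\in A_v$.

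For distinct $v,v'$ in one coset $m_i+\ZZ$, the set $(v+\Delta^*)\cap(v'+\Delta^*)$ is a finite subset of $D$, by \eqref{eq:gaps}. So if finitely many vectors from distinct spaces $A_v$, with $v\in m_i+\ZZ$, sum to zero, then each has finite support contained in $D$. Each then lies in $U_0\cap A=0$. Thus the sum of the $A_v$ over a coset is direct, and at most $r\dim A$ of the spaces $A_v$ are non-zero. Hence $o$ lies in the sum of $\bigwedge^2U_0$ and a fixed finite-dimensional space, as required.
\end{proof}

For $1\leq i\leq5$, put $w_i=\prod_{n=100i+1}^{100i+100}a^nb^n$. Let $G$ be the quotient of $P*\langle a\rangle*\langle b\rangle$ by the relators
\[
tat^{-1}w_1,\qquad tbt^{-1}w_2,\qquad t^{-1}at\,w_3,\qquad t^{-1}bt\,w_4,\qquad x_0w_5 .
\]
Each relator has more than $200$ syllables. Pieces have at most $5$ syllables, because each syllable of a word $w_i$ occurs only once among the relators and their inverses. So the condition $C'(1/6)$ over the free product holds. It follows that $P$ embeds in $G$ \cite[Chapter~V, \S9]{LS}. Moreover, $G$ is hyperbolic relative to the three factors, and hence relative to $P$ \cite[Introduction and Theorem~2.40]{Osin06}.

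Define $\chi\colon G\to\ZZ$ by sending $t$ to $1$ and $K,a,b$ to $0$. The relators show that $H=\langle a,b\rangle$ contains $x_0$ and is normalised by $t$. Thus $H=\ker\chi$ and $G=H\rtimes\langle t\rangle$.

Let $X$ be the Cayley graph of $G$ with respect to the disjoint union of $\{a,b,t\}$ and $P$. It is hyperbolic, and $G$ acts on it acylindrically \cite[Proposition~5.2]{Osin16}. Call a path in $X$ \emph{admissible} if it traverses no $P$-labelled edge starting in $P$. For each $\ell$, only finitely many elements of $P$ are joined to $1$ by an admissible path of length at most $\ell$ \cite[Proposition~4.28]{DGO}. The next lemma is in the spirit of the proof of \cite[Theorem~D]{GH}.

\begin{lem}\label{lem:amalgam}
The natural map $G*_PP^*\to G^*$ is injective.
\end{lem}

\begin{proof}
It suffices to show that $g_0p_1g_1\cdots p_ng_n\notin P^*$ whenever $g_i\in G\setminus P$ and $p_i\in P^*\setminus P$. We induct on $n$, the case $n=0$ being clear. Suppose that the product equals $p\in P^*$. Then
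\[
p_1^{-1}=g_1p_2\cdots p_ng_n\,p^{-1}g_0 .
\]
Spell each $g_i$ by a fixed word in $a,b,t$, and choose representing sequences for $p$ and the $p_i$. The right-hand side gives a sequence of paths in $X$ of bounded length, starting at $1$. Their $P$-labelled edges start at the vertices representing $g_1p_2\cdots p_kg_k$, for $1\leq k\leq n$. By induction these elements are not in $P^*$, so the paths are $\omega$-almost surely admissible. Hence $p_1$ is represented by a sequence taking finitely many values. This gives $p_1\in P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The group $G=H\rtimes\langle t\rangle$ contains $P$, so it is not equationally Noetherian. We show that $H$ is, by applying Theorem~\ref{thm:GH}(i) to its action on $X$.

Let $L\leq H^*$ be finitely generated and bounded. Since $H$ is normal in $G$, conjugating by an element of $G^*$ does not affect whether $L$ lifts. So we may assume that $L$ moves the vertex $1$ by finite distances. Then $L\leq\langle G,P^*\rangle$, and this group is $G*_PP^*$ by Lemma~\ref{lem:amalgam}.

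The map $\chi\colon G*_PP^*\to\ZZ^*$ sends $G$ and $P$ onto $\ZZ$, and $P^*$ onto $\ZZ^*$. By Bass--Serre theory, its kernel is obtained from $K^*$ by amalgamating the groups $t^mHt^{-m}$ along $t^mKt^{-m}$, where $m$ ranges over coset representatives for $\ZZ^*/\ZZ$. Note that $t^mKt^{-m}=\langle x_v\mid v\in m+\ZZ\rangle$.

Being finitely generated, $L$ lies in a subgroup $L'$ generated by finitely many groups $t^{m_i}Ht^{-m_i}$ and a group $J$ as in Lemma~\ref{lem:K}. The group $L'$ is obtained from $J$ by amalgamating the groups $t^{m_i}Ht^{-m_i}$ along $t^{m_i}Kt^{-m_i}$. Lift $J$ by Lemma~\ref{lem:K}, and lift the other factors by
\[
t^{m_i}ht^{-m_i}\mapsto t^{m_{i,j}}ht^{-m_{i,j}}\qquad(h\in H).
\]
These maps $\omega$-almost surely agree on the amalgamated subgroups, so they combine to homomorphisms $L'\to H$. Hence $L'$ lifts, and so does $L$.
\end{proof}

\end{document}
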